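\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathbb U}
\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}

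\begin{document}

\title[Invariant measures concentrated on expansions]{Invariant measures concentrated on expansions of countable structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ackerman, Freer and Patel proved that the isomorphism class of a countable structure carries an $S_\infty$-invariant probability measure exactly when the structure has trivial definable closure. We extend this theorem from $S_\infty$ to $G=\Aut(\cN)$, where $\cN$ is any $\aleph_0$-categorical structure with trivial definable closure, weak elimination of imaginaries, and invariant extensions of types. Examples include all free amalgamation limits in finite relational languages, $(\Q,<)$, and the generic partial order. The orbit of an expansion of $\cN$ carries a $G$-invariant probability measure if and only if the orbits of tuples in that expansion are determined by a free superposition of $\cN$ with a second structure. The proof rests on an Aldous--Hoover theorem for these groups. We also treat amenable groups for which invariant extensions exist only in an expansion, and give examples marking the limits of the results.
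\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\scriptsize\tableofcontents}

\section{Introduction}

A random construction often has to respect structure that is already present. One may wish to color the edges of the generic triangle-free graph, or to place a hypergraph on a dense linear order, so that the law of the result is invariant under the automorphisms of the underlying structure and the result is almost surely of one prescribed isomorphism type. Here we determine when this can be done, for a large class of underlying structures and arbitrary prescribed expansions.

When the underlying structure is a pure set, the answer is the theorem of Ackerman, Freer and Patel \cite{AFP}: the prescribed structure must have trivial definable closure, and this suffices. Over other structures it no longer suffices. There remains one evident construction, namely to superpose an exchangeable random structure on the given one and pass to a reduct. We show that nothing else is needed, and turn this into a combinatorial criterion.

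\subsection{Background}
The theorem of \cite{AFP} grew out of Petrov and Vershik's invariant measures on the Henson graphs \cite{PV}. Later work counted the ergodic invariant measures on an isomorphism class \cite{AFKP} and characterized the classes carrying a quasi-invariant measure \cite{CJP}. These results concern $S_\infty$. Theorem~1.2 of \cite{AFP}, which includes an observation of Kechris and Marks, allows a smaller group $\Aut(\cN)$, but the measure may be spread over all copies of the target structure, however they are placed relative to $\cN$.

The analogous problem for another group $G$ is to decide which $G$-orbits carry an invariant probability measure. It is considered in \cite{AFNP}, where $S_\infty$ and countable groups are among the cases settled. Jahel and Joseph \cite{JJ} showed that, for many proper oligomorphic subgroups of $S_\infty$, every ergodic action is either essentially free or concentrated on one orbit. This leaves the question of which orbits occur. The closest earlier result is due to Braunfeld, Jahel and Marimon \cite[\S3.3]{BJM}. When $\cN$ has a $k$-overlap closed age, and the new relations have arity at most $k$ or suitably slow growth, they show that every invariant random expansion is exchangeable. They deduce that the expansions which occur are the free superpositions of $\cN$ with structures having trivial definable closure. Without a restriction on the new relations, neither conclusion holds.

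A general answer requires a description of all $G$-invariant random expansions, as asked for by Aldous \cite[Problem~12.18]{Ald85}; see also \cite[Question~5.3]{CT}. For $S_\infty$ this is the Aldous--Hoover theorem \cite{Ald81,Hoo}. Kallenberg \cite{Kal92} treated $(\Q,<)$. Crane and Towsner \cite{CT} and Ackerman \cite{Ack} treated structures with disjoint $n$-amalgamation for all $n$, a condition that fails for the Henson graphs and the generic partial order. Jahel and Tsankov \cite{JT} proved a conditional independence theorem for a much larger class, which settles the case of unary expansions and is our starting point.

\subsection{Main results}
Throughout, $\cN$ is a structure with underlying set $\N$, $G=\Aut(\cN)$, and $G_A$ is the pointwise stabilizer of $A$. All languages are countable. An expansion $\cM$ of $\cN$ \defn{admits a $G$-invariant measure} if some $G$-invariant probability measure on the expansions of $\cN$ is concentrated on $G\cdot\cM$, the set of expansions isomorphic to $\cM$. Equivalently, $G/\Aut(\cM)$ carries an invariant probability measure.

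We call $\cN$ a \defn{de Finetti structure} if it is $\aleph_0$-categorical, has trivial definable closure, and weakly eliminates imaginaries. It \defn{has invariant extensions} if every $1$-type over a finite set $A$ extends to a $G_A$-invariant complete type over $\cN$. A relational structure $\cK$ on $\N$ is \defn{freely superposed} with $\cN$ if, for every finite $A$ and all $b,c\notin A$, infinitely many points have both the quantifier-free $\cK$-type of $b$ over $A$ and the $\cN$-type of $c$ over $A$.

Our criterion also has a form in terms of finite objects. A \emph{template} for $\cM$ is a class of finite tables, each saying what $\cM$ should look like on a finite set for every possible $\cN$-structure on that set, which is closed under duplicating points and adding witnesses (Definition~\ref{def:template}).

\begin{theorem}\label{thm:main}
Let $\cN$ be a de Finetti structure with invariant extensions, and let $\cM$ be any expansion of $\cN$. The following are equivalent:
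\begin{itemize}
\item[(1)] $\cM$ admits a $G$-invariant measure.
\item[(2)] There is a structure $\cK$, freely superposed with $\cN$, such that any two tuples with the same $\cN$-type and the same quantifier-free $\cK$-type lie in the same $\Aut(\cM)$-orbit.
\item[(3)] $\cM$ has a template over $\cN$.
\end{itemize}
If $\cM$ is $\aleph_0$-categorical, these are also equivalent to:
\begin{itemize}
\item[(4)] $\Aut(\cM)\supseteq G\cap H$ for some closed $H\le S_\infty$ such that, for every finite $A$, each $G_A$-orbit outside $A$ has infinite intersection with each $H_A$-orbit outside $A$.
\end{itemize}
\end{theorem}

When $\cN$ is a pure set, (2) says that $\cM$ has trivial definable closure, so this is the main theorem of \cite{AFP}. The hypotheses hold for every Fra\"iss\'e limit of a free amalgamation class in a finite relational language, and for the other structures in \S\ref{sec:bases}.

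The necessity of the criterion comes from a representation theorem. A \defn{frame} for $\cN$ is an $\aleph_0$-categorical expansion $\cN^*$ with trivial definable closure and invariant extensions. In Theorem~\ref{thm:main}, $\cN$ is its own frame.

\begin{theorem}\label{thm:AH}
Let $\cN$ be a de Finetti structure with a frame $\cN^*$, and let $\mu$ be a $G$-invariant probability measure on the expansions of $\cN$ by a relational language. Let $\xi_t$, for finite $t\subseteq\N$, be independent and uniform on $[0,1]$. There are Borel functions $f_r$, indexed by the types $r$ of injective tuples in $\cN^*$, and a random expansion $X$ with law $\mu$, such that almost surely
\[
X|\ba=f_{\tp_{\cN^*}(\ba)}\bigl((\xi_t)_{t\subseteq\ba}\bigr)
\qquad\text{for every injective tuple }\ba .
\]
\end{theorem}

Here $X|\ba$ is the induced structure, and both it and the variables $\xi_t$ are indexed according to the enumeration of $\ba$. To our knowledge Theorem~\ref{thm:AH} is new already for the triangle-free Henson graph.

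One would like Theorem~\ref{thm:main} for all de Finetti structures, but that statement is false (\S\ref{sec:hyp}). The template criterion does survive more generally. A \defn{random framing} is a $G$-invariant random assignment of $\cN^*$-types to the finite subsets of $\N$ that is compatible with restriction and with their $\cN$-types. One exists trivially if $\cN^*=\cN$. One also exists if $G$ is amenable, because the assignments form a nonempty compact $G$-space.

\begin{theorem}\label{thm:amenable}
Let $\cN$ be a de Finetti structure with a frame $\cN^*$ that has a random framing. An expansion of $\cN$ admits a $G$-invariant measure if and only if it has a template over $\cN^*$.
\end{theorem}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the results we use from \cite{AFP} and \cite{JT}. In Section~\ref{sec:exist} we define templates and build measures from them. Section~\ref{sec:nonexist} proves the converse. Its main step is a higher-dimensional independence theorem, valid for every de Finetti structure, from which Theorem~\ref{thm:AH} follows. Section~\ref{sec:examples} gives examples. It shows that weak elimination of imaginaries, invariant extensions, the random framing, and the $\aleph_0$-categoricity of $\cM$ in (4) cannot be omitted. Section~\ref{sec:appl} gives two applications and describes what remains open.

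\section{Preliminaries}\label{sec:prelim}

\subsection{Types and expansions}
A countable structure has \defn{trivial definable closure} if the pointwise stabilizer of each finite set $A$ has no fixed point outside $A$; equivalently, all its orbits outside $A$ are infinite. An $\aleph_0$-categorical $\cN$ \defn{weakly eliminates imaginaries} if every open subgroup of $G$ contains some $G_A$, with $A$ finite, as a subgroup of finite index.

An \defn{$\cM$-type} on a finite set $s$ is an $\Aut(\cM)$-orbit of injections $s\to\N$. Such types can be restricted to subsets and relabeled along bijections, and we often rename a point without comment. Each type $p$ of an expansion of $\cN$ induces an $\cN$-type $p^-$. The \defn{canonical structure} $\Mbar$ has one relation for each $\cM$-type. As $\Aut(\Mbar)=\Aut(\cM)$, we may replace $\cM$ by $\Mbar$ when asking for a $G$-invariant measure.

\begin{lemma}\label{lem:bf}
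Let $X$ assign to each finite $s\subseteq\N$ an $\cM$-type $X(s)$ on $s$, compatibly with restriction, with $X(s)^-=\tp_\cN(s)$. Suppose that for every $s$ and every one-point extension $q$ of $X(s)$ there is $b\notin s$ with $X(s\cup\{b\})=q$. Then $X\in G\cdot\Mbar$.
\end{lemma}
\begin{proof}
Back and forth gives an isomorphism from $\Mbar$ to $X$. It preserves $\cN$-types, so it lies in $G$.
\end{proof}

\subsection{Exchangeable structures}
A random structure on $\N$ is \defn{exchangeable} if its law is $S_\infty$-invariant. A sentence of $\mathcal L_{\omega_1,\omega}$ is \defn{pithy $\Pi_2$} if it has the form $(\forall\bx)(\exists y)\psi$ with $\psi$ quantifier-free. A theory $T$ has \defn{duplication of quantifier-free types} if, for every complete quantifier-free type $p(x,\bz)$ of distinct elements consistent with $T$, the formula $p(x,\bz)\wedge p(y,\bz)\wedge x\ne y$ is consistent with $T$.

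\begin{theorem}[{\cite[Theorem~3.19 and Corollary~3.11]{AFP}}]\label{thm:AFP}
Let $T$ be a consistent countable pithy $\Pi_2$ theory in a relational language, with duplication of quantifier-free types. Then some exchangeable structure is almost surely a model of $T$. It can be obtained by sampling points independently from a Borel structure on $\mathbb R$.
\end{theorem}

\begin{lemma}\label{lem:dF}
Let $K$ be an exchangeable structure, $\ba$ a tuple, $\varphi$ a formula of $\mathcal L_{\omega_1,\omega}$, and $S\subseteq\N$ infinite. Almost surely, if $K\models\varphi(\ba,b)$ for some $b\notin\ba$, then this holds for infinitely many $b\in S$. In particular, if $K$ has only countably many possible quantifier-free types, then it is almost surely freely superposed with any given $\aleph_0$-categorical $\cN$ that has trivial definable closure.
\end{lemma}
\begin{proof}
The events $K\models\varphi(\ba,b)$, for $b\notin\ba$, are exchangeable. By de Finetti's theorem they are conditionally independent with a common conditional probability, which is almost surely positive wherever one of them occurs. For the last assertion, let $S$ range over the orbits of the groups $G_A$ outside $A$.
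\end{proof}

\subsection{Dissociation}\label{sec:diss}
Let $\cN$ be a de Finetti structure and $\mu$ a $G$-invariant probability measure on its expansions by a relational language. For finite $A$, let $\F_A$ be the $\sigma$-algebra of events that are $G_A$-invariant modulo null sets. An elementary bijection $A\to B$ extends to an element of $G$, and so induces an isomorphism $\F_A\to\F_B$ that does not depend on the extension. We call this isomorphism \defn{transport}.

Fix a sufficiently saturated and homogeneous elementary extension $\U$ of $\cN$. For finite $A\subseteq\U$, define $\F_A$ by transport from a copy of $A$ in $\cN$. These probability algebras form a directed system, and we realize its completed limit on one probability space. For countable $A$, let $\F_A$ be generated by the algebras of the finite subsets of $A$. Transport extends to countable sets, and commutes with inclusions and conditional expectations.

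A \defn{model} is a countable elementary substructure of $\U$. Every model is isomorphic to $\cN$, and so realizes all types of countable tuples over its finite subsets. Trivial definable closure, Neumann's lemma and compactness give the following fact, which we use freely: a countable set can be moved, by an automorphism fixing a countable set $C$, so that its part outside $C$ avoids any given countable set.

\begin{theorem}[{\cite[Theorem~3.4(ii)]{JT}}]\label{thm:JT}
For countable $A$ and $B$, the algebras $\F_A$ and $\F_B$ are conditionally independent over $\F_{A\cap B}$. Thus $\E[\varphi\mid\F_B]=\E[\varphi\mid\F_{A\cap B}]$ for $\varphi\in L^1(\F_A)$.
\end{theorem}

We refer to this property as \defn{dissociation}.

\begin{lemma}\label{lem:LLN}
Let $\by_1,\by_2,\dots$ be disjoint tuples outside $D$ with the same type over $D$. Let $\varphi_j\in L^\infty(\F_{D\cup\by_j})$ be the transports over $D$ of one function. Then $\frac1n\sum_{j\le n}\varphi_j\to\E[\varphi_1\mid\F_D]$ in $L^2$.
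\end{lemma}
\begin{proof}
The $\varphi_j$ have the same conditional expectation on $\F_D$. After subtracting it, they have equal norms and are orthogonal by dissociation.
\end{proof}

\section{Existence of $G$-invariant measures}\label{sec:exist}

In this section $\cN^*$ is an $\aleph_0$-categorical expansion of $\cN$ with trivial definable closure, and $\cM$ is an arbitrary expansion of $\cN$. The reader interested only in Theorem~\ref{thm:main} may take $\cN^*=\cN$.

\subsection{Templates}
A \defn{context} on a finite set is an $\cN^*$-type on it. A \defn{table} $\tau$ on a finite set $C$ assigns to each context $r$ on each subset $s\subseteq C$ an $\cM$-type $\tau(r)$ on $s$, so that
\[
\tau(r)^-=r^-\qquad\text{and}\qquad \tau(r)|t=\tau(r|t)\quad\text{for }t\subseteq s.
\]
There are only countably many tables on $C$, and finitely many if $\cM$ is $\aleph_0$-categorical.

\begin{definition}\label{def:template}
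A \defn{template} for $\cM$ over $\cN^*$ is a nonempty class $\cT$ of tables, closed under relabeling and restriction, with the following properties for every $\tau\in\cT$ on $C$ and every $v\notin C$.
\begin{itemize}
\item[(D)] For each $u\in C$, some table in $\cT$ on $C\cup\{v\}$ extends both $\tau$ and the table obtained from $\tau$ by renaming $u$ as $v$.
\item[(E)] Let $s\subseteq C$, let $r$ be a context on $s\cup\{v\}$, and let $q$ be an $\cM$-type on $s\cup\{v\}$ with $q^-=r^-$ and $q|s=\tau(r|s)$. Then some $\tau'\in\cT$ on $C\cup\{v\}$ extends $\tau$ and has $\tau'(r)=q$.
\end{itemize}
\end{definition}

\subsection{Measures from templates}
Given a template $\cT$, take a relation symbol for each of its tables on $\{1,\dots,n\}$, for $n\ge1$. Let $T$ be the theory saying that these relations hold only of injective tuples, that they give each finite set $s$ exactly one table $K(s)$ compatibly with restriction and relabeling, and that
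\begin{equation}\label{eq:T}
\text{for all $s,r,q$ with $q^-=r^-$ and $q|s=K(s)(r|s)$, some $b\notin s$ has $K(s\cup\{b\})(r)=q$.}
\end{equation}
This theory is countable and pithy $\Pi_2$. Applying (E) countably many times extends any table of $\cT$ to a model of $T$. So the quantifier-free types of injective tuples consistent with $T$ are exactly the tables of $\cT$, and (D) gives duplication. By Theorem~\ref{thm:AFP}, there is an exchangeable structure $K$ that is almost surely a model of $T$.

\begin{proposition}\label{prop:exist}
If $\cM$ has a template over $\cN^*$ and there is a random framing, then $\cM$ admits a $G$-invariant measure.
\end{proposition}
\begin{proof}
Let $R$ be a random framing independent of $K$, and put
\begin{equation}\label{eq:X}
X(s)=K(s)\bigl(R(s)\bigr).
\end{equation}
The law of $X$ is $G$-invariant. Condition on $R$, and fix $s$ and an $\cM$-type $q$ on $s\cup\{v\}$ that extends $X(s)$ with positive probability. Infinitely many $b$ realize $q^-$ over $s$. There are finitely many contexts, so $R(s\cup\{b\})$ is the same context $r$ for all $b$ in some infinite set $S$ of such points. By \eqref{eq:T} and Lemma~\ref{lem:dF}, almost surely, if $q$ extends $X(s)$ then some $b\in S$ has $X(s\cup\{b\})=q$. Hence $X\in G\cdot\Mbar$ almost surely, by Lemma~\ref{lem:bf}.
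\end{proof}

\subsection{Templates and free superpositions}
We now compare the three combinatorial conditions of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:comb}
Let $\cN$ be $\aleph_0$-categorical with trivial definable closure. Then \textup{(2)} and \textup{(3)} are equivalent, and \textup{(4)} implies them. If $\cM$ is $\aleph_0$-categorical, they imply \textup{(4)}.
\end{proposition}
\begin{proof}
$(3)\Rightarrow(2)$. Use \eqref{eq:X} with $R(s)=\tp_\cN(s)$. Almost surely $K$ is freely superposed with $\cN$, and $X=g\cdot\Mbar$ for some $g\in G$. Take $\cK=g^{-1}\cdot K$.

$(2)\Rightarrow(3)$. Let $\bx\colon C\to\N$ be an injection and $r$ a context on $C$. Some injection has $\cN$-type $r$ and the quantifier-free $\cK$-type of $\bx$. To find one, replace the entries of $\bx$ one at a time, each time keeping the $\cK$-type over all the other entries and prescribing the $\cN$-type over the entries already replaced. Let $\tau_\bx(r)$ be the $\cM$-type of such an injection, and do the same on subsets of $C$. By (2) this defines a table that depends only on the quantifier-free $\cK$-type of $\bx$.

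The tables $\tau_\bx$ satisfy (D) by free superposition. For (E), we may assume that $\bx|s$ has $\cN$-type $r|s$, and hence $\cM$-type $q|s$. Some $b$ then extends $\bx|s$ to a tuple of $\cM$-type $q$. By (2) infinitely many do, so we may take $b$ outside $\bx$, and put $\tau'=\tau_{\bx b}$.

$(4)\Rightarrow(2)$. Let $\cK$ have one relation for each $H$-orbit of tuples. It is freely superposed with $\cN$. By back and forth, tuples with the same type in both structures are conjugate under $G\cap H$.

$(3)\Rightarrow(4)$. If $\cM$ is $\aleph_0$-categorical, then $T$ is first-order. By Lemma~\ref{lem:dF}, it has a countable model in which every first-order formula with a solution outside its parameters has infinitely many. An elementary chain gives a countable elementary extension $K_1$ in which tuples of the same complete type are conjugate under $\Aut(K_1)$, and every type over a finite set that is realized outside that set is realized infinitely often. Thus $K_1$ has trivial definable closure.

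By the main theorem of \cite{AFP} and Lemma~\ref{lem:dF}, we may place $K_1$ on $\N$ so that its canonical structure is freely superposed with $\cN$. Then $X(s)=K_1(s)(\tp_\cN(s))$ satisfies the hypothesis of Lemma~\ref{lem:bf}, by \eqref{eq:T} and free superposition. So $X=g\cdot\Mbar$ for some $g\in G$. Since $G\cap\Aut(K_1)$ preserves $X$, the group $H=g^{-1}\Aut(K_1)g$ is as required.
\end{proof}

\section{Non-existence of $G$-invariant measures}\label{sec:nonexist}

We now show that an expansion without a template admits no $G$-invariant measure. Throughout, $\cN$ is a de Finetti structure, and $\mu$, $\U$ and $\F_A$ are as in \S\ref{sec:diss}.

\subsection{Independence over families of models}
Proofs of the Aldous--Hoover theorem obtain conditional independence by setting aside an infinite reserve of points, into which any extra points can be moved. Over $\cN$ this may be impossible, since the reserve need not realize the types required. We use instead a family of models, one for each face of a simplex. This arrangement is suggested by Shelah's independent systems of models \cite[Chapter~XII]{She}. For a higher independence theorem over a single model, in the setting of definable measures, see Hrushovski \cite[Appendix~B]{Hru}.

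\begin{definition}
A family $(M_1,\dots,M_k)$ of models is \defn{full} if $\bigcap_{i\in J}M_i$ is a model for every nonempty $J\subseteq[k]=\{1,\dots,k\}$. Its \defn{core} is $\bigcap_iM_i$. The \defn{label} of a point $a\in\bigcup_iM_i$ is $\{i: a\in M_i\}$.
\end{definition}

Suppose the points of a countable set carry nonempty labels, and those labeled $[k]$ form a model. We can \defn{complete} this set to a full family with that core, as follows. Consider the nonempty proper subsets $J$ of $[k]$ in order of decreasing size. If the points whose labels contain $J$ do not yet form a model, add new points labeled $J$ so that they do. The new points can be chosen to avoid any given countable set.

\begin{theorem}\label{thm:indep}
Let $(M_1,\dots,M_k)$ be a full family with union $M$, let $\by$ be a finite tuple outside $M$, and let $g_i\in L^\infty(\F_{M_i\cup\by})$. Then $\E[g_1\cdots g_k\mid\F_M]$ is measurable with respect to $\bigvee_i\F_{M_i}$.
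\end{theorem}

The case $k=1$ is trivial. Let $k\ge2$, and assume the theorem for smaller families. We first show that new points are harmless as long as none belongs to all $k$ sets.

\begin{lemma}\label{lem:enlarge}
Let $(M_1,\dots,M_k)$ be full, with union $M$ and core $I$. Let $Y_1,\dots,Y_k$ be countable sets with $Y_i\cap M\subseteq M_i$ and $\bigcap_iY_i\subseteq I$. If $\Psi\in L^2(\F_M)$ is measurable with respect to $\bigvee_i\F_{Y_i}$, then it is measurable with respect to $\bigvee_i\F_{M_i}$.
\end{lemma}
\begin{proof}
First let $(M_i')$ be a full family obtained from $(M_i)$ by adding points whose labels omit a fixed index $j$. Put $M^-=\bigcup_{i\ne j}M_i$. For $g_i\in L^\infty(\F_{M_i'})$, the equality $M_j'=M_j$ and dissociation give
\[
\E\Bigl[\prod_ig_i\Bigm|\F_M\Bigr]=g_j\,\E\Bigl[\prod_{i\ne j}g_i\Bigm|\F_{M^-}\Bigr].
\]
Approximating the $g_i$ by functions involving finitely many new points, the theorem for $k-1$ shows that this is $\bigvee_i\F_{M_i}$-measurable. So $\E[\,\cdot\mid\F_M]$ maps $L^2(\bigvee_i\F_{M'_i})$ into $L^2(\bigvee_i\F_{M_i})$.

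Now give each $a\in\bigcup_iY_i\setminus M$ the label $\{i:a\in Y_i\}$, a proper subset of $[k]$. For $j=1,\dots,k$ in turn, add all remaining such points whose labels omit $j$, and complete, avoiding $\bigcup_iY_i$. Completion at stage $j$ adds only points whose labels omit $j$, since the other intersections have not changed. The last family contains $Y_i$ in its $i$th member. Apply the first paragraph $k$ times, noting that each of the conditional expectations fixes $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Let $I$ be the core. By approximation, assume $g_i\in L^\infty(\F_{B_i\cup\by})$, where $B\subseteq M$ is finite and $B_i=B\cap M_i$. By dissociation, the function to be studied is
\[
\Psi(B)=\E[g_1\cdots g_k\mid\F_B].
\]
Regard $B$ as a tuple, and put $B^0=B\cap I$. A \emph{copy} of $B$ is a tuple $B'$ with the same type over $B^0$. It inherits labels, subsets $B_i'$, and a function $\Psi(B')$ by transport. It is \emph{admissible} if $B'\cap I=B^0$. An admissible copy is \emph{good} if $\Psi(B')$ is $\bigvee_i\F_{Y_i}$-measurable for some countable sets $Y_i$ with $Y_i\cap B'\subseteq B_i'$ and $\bigcap_iY_i\subseteq I$. Goodness depends only on the type of $B'$ over $I$. Moreover:
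\begin{itemize}
\item[$(*)$] If $B'$ is good, and $(M'_i)$ is a full family with core $I$ containing $B'$ with its inherited labels, then $\Psi(B')$ is $\bigvee_i\F_{M_i'}$-measurable.
\end{itemize}
Indeed, move $\bigcup_iY_i$ over $I\cup B'$ so that it meets $\bigcup_iM_i'$ only within $I\cup B'$, and apply Lemma~\ref{lem:enlarge}. So it suffices to show that $B$ is good. We find one good copy, and then move it to $B$ one point at a time.

\smallskip
\noindent\textbf{Step 1: Some copy is good.}
Take disjoint realizations $\by_1,\by_2,\dots$ of the type of $\by$ over $B$. Their joint type over $B^0$ is realized in $I$. Hence there is an admissible copy $B'$ and there are disjoint tuples $\by_j'$ in $I$ such that each $B'\by_j'$ has the type of $B\by$. By Lemma~\ref{lem:LLN}, $\Psi(B')$ is a limit of averages of products of functions measurable with respect to the algebras $\F_{B_i'\cup I}$. So $Y_i=B_i'\cup I$ shows that $B'$ is good.

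\smallskip
Call two copies $B'=D\cup\{a\}$ and $B''=D\cup\{a'\}$ \emph{adjacent} if they differ in just the entry shown, and there are disjoint tuples $\bz_1,\bz_2,\dots$ outside $B'\cup B''$ such that each $B'\bz_l$ has the type of $B\by$, and $a$ and $a'$ have the same type over $D\cup\bigcup_l\bz_l$. This relation is symmetric and depends only on the type of $B'B''$.

\smallskip
\noindent\textbf{Step 2: If $B'$ is good and $B''$ is admissible and adjacent to $B'$, then $B''$ is good.}
We may take the $\bz_l$ outside $I$. Let $J$ be the label of $a$; it is a proper subset of $[k]$ because $a\notin B^0$. Choose distinct realizations $a_1,a_2,\dots$ of the type of $a$ over $D\cup I\cup\bigcup_l\bz_l$, all different from $a'$. Each $D\cup\{a_j\}$ is good. Put
\[
W^-=D\cup\{a_1,a_2,\dots\},\qquad W=W^-\cup\{a'\}.
\]
Over any finite subset of $W$, two of the $\bz_l$ have the same type. So by saturation there are disjoint tuples $\bz,\tilde\bz$ outside $W\cup I$, with the same type over $W$, such that $B''\bz$ has the type of $B\by$ and all of $a',a_1,a_2,\dots$ have the same type over $D\cup\bz\cup\tilde\bz$. Give $a'$ and the $a_j$ the label $J$, and complete $W\cup I$ to a full family $(M_i')$ avoiding $\bz$. Write $\Pi=\bigvee_i\F_{M'_i}$.

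Transport the $g_i$ to $B''\bz$, and put $g=\prod_{i\notin J}g_i$ and $v'=\prod_{i\in J}g_i$. Then $g$ is $\F_{D\cup\bz}$-measurable. Let $v_j$ be the transport of $v'$ along $a'\mapsto a_j$ over $D\cup\bz$. Write $\langle\varphi,\psi\rangle=\E[\varphi\psi\mid\F_W]$. We must show that $\Psi(B'')=\langle g,v'\rangle$ is $\Pi$-measurable.

Each $\langle g,v_j\rangle=\Psi(D\cup\{a_j\})$ is $\Pi$-measurable by $(*)$. The products $v_jv_l$ and $v_jv'$ have the form $\prod_{i\in J}h_i$ with $h_i\in L^\infty(\F_{M_i'\cup\bz})$. So $\langle v_j,v_l\rangle$ and $\langle v_j,v'\rangle$ are $\Pi$-measurable, by dissociation and the theorem for the smaller family $(M_i')_{i\in J}$.

Let $\Lambda$ be the $\sigma$-algebra generated by all $\langle g,v_j\rangle$ and $\langle v_j,v_l\rangle$. It is contained in $\Pi$, and in $\F_{W^-}$ by dissociation. Let $g^0$ be the orthogonal projection of $g$ onto the closed span of
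\[
\{\lambda v_j:\lambda\in L^\infty(\Lambda),\ j\ge1\},
\]
and put $\rho=g-g^0\in L^2(\F_{W^-\cup\bz})$. By linearity and continuity, $\langle g^0,v'\rangle$ is $\Pi$-measurable and $\langle g^0,v_j\rangle$ is $\Lambda$-measurable. Thus $\langle\rho,v_j\rangle$ is $\Lambda$-measurable and orthogonal to $L^\infty(\Lambda)$, so it is zero. It remains to prove that $\langle\rho,v'\rangle=0$.

Let a tilde denote transport along $\bz\mapsto\tilde\bz$ over $W$. Dissociation over $W$ gives
\[
\|\langle\rho,v'\rangle\|_2^2=\E[\rho\tilde\rho\,v'\tilde v'],
\qquad
0=\|\langle\rho,v_j\rangle\|_2^2=\E[\rho\tilde\rho\,v_j\tilde v_j].
\]
Put $\kappa=\E[v'\tilde v'\mid\F_{D\cup\bz\cup\tilde\bz}]$. The integrable function $\rho\tilde\rho$ is $\F_{W^-\cup\bz\cup\tilde\bz}$-measurable, so dissociation also gives $\E[\rho\tilde\rho\,v'\tilde v']=\E[\rho\tilde\rho\,\kappa]$. The functions $v_j\tilde v_j$ are transports of $v'\tilde v'$ over $D\cup\bz\cup\tilde\bz$. By Lemma~\ref{lem:LLN} their averages, which are uniformly bounded, converge to $\kappa$. Hence $\E[\rho\tilde\rho\,\kappa]=0$, as required.

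\smallskip
\noindent\textbf{Step 3: Any two copies are joined by a path of adjacent copies.}
The two copies lie in a model containing $B$, which we identify with $\cN$. Let $V\le G_{B^0}$ be the stabilizer of the connected component of $B$ among the copies in $\cN$. It contains $G_B$, so it is open, and it contains some $G_C$ with finite index. Every point of $C$ has a finite $V$-orbit, and hence a finite $G_B$-orbit. Therefore $C\subseteq B$.

Let $a\in B\setminus B^0$. With $\by_j$ as in Step~1, choose $a'\ne a$ with the same type as $a$ over $(B\setminus\{a\})\cup\bigcup_j\by_j$. Replacing $a$ by $a'$ gives a copy adjacent to $B$, and we may realize its type over $B$ in $\cN$. So the $V$-orbit of $a$ contains a point outside $B$, and is infinite. Thus $C\subseteq B^0$ and $V=G_{B^0}$, which proves the claim.

\smallskip
Finally, join the good copy $B'$ of Step~1 to $B$. Moving the path over $B'\cup B$, we may make all its copies admissible. By Step~2, $B$ is good.
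\end{proof}

\subsection{Canonical families of models}
Let $\cN^*$ be a frame, and take $\U$ to be an elementary extension of $\cN^*$. We attach a model to each finite subset of $\N$ in a uniform way. The construction is a Skolem hull of the kind used for Ehrenfeucht--Mostowski models and Kat\v{e}tov functors \cite{KM}.

\begin{lemma}\label{lem:hull}
To each linear order on $\N$ one can associate models $M_s\supseteq s$, for finite $s\subseteq\N$, with $M_s\cap M_t=M_{s\cap t}$, so that the following holds. Every order-preserving $\cN^*$-elementary bijection $\sigma\colon s\to s'$, even between sets taken from different orders, extends to an elementary bijection $M_s\to M_{s'}$ that carries $M_t$ to $M_{\sigma(t)}$ for $t\subseteq s$. These extensions are compatible with restriction and composition.
\end{lemma}
\begin{proof}
All types in this proof are taken in $\cN^*$. For each type of an injective tuple $\bz$, list the $1$-types over $\bz$ that are not realized in $\bz$ as $p_0,p_1,\dots$, with repetitions, and choose an invariant extension of each. Such an extension prescribes a type over $\bz\cup A$ for every finite $A$, compatibly with inclusions and elementary maps. By invariance and trivial definable closure, this type is not realized in $\bz\cup A$.

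Define \emph{terms} recursively. The elements of $\N$ are terms, and for each injective finite tuple $\bz$ of terms and each $j$ there is a new term $w_{\bz,j}$. The \emph{support} of $a\in\N$ is $\{a\}$, and that of $w_{\bz,j}$ is the union of the supports of the entries of $\bz$. Extend the order on $\N$ to the terms: compare them by height, then by the length of $\bz$, then lexicographically by $\bz$, and finally by $j$.

Give a type to each finite set $S$ of terms closed under subterms, as follows. The set $S\cap\N$ has its type in $\cN^*$. The other terms are added in increasing order, with $w_{\bz,j}$ realizing the chosen extension of $p_j$ over all earlier members of $S$. By induction, these types are compatible with restriction. So we may realize all the terms as distinct points of $\U$, with $\N$ realized by itself.

Let $M_s$ consist of the terms whose support is contained in $s$. It realizes every $1$-type over each of its finite subsets, so it is a model. Clearly $M_s\cap M_t=M_{s\cap t}$. Substitution along $\sigma$ preserves the order on terms and all the choices made, and gives the required elementary bijection.
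\end{proof}

\subsection{The representation theorem}

\begin{proof}[Proof of Theorem~\ref{thm:AH}]
Fix a linear order on $\N$ and the corresponding models $M_s$. Let $s=\{a_1,\dots,a_k\}$ be a nonempty subset of a finite set $C$. The family $(M_{s\setminus\{a_i\}})_i$ is full, and $M_{C\setminus\{a_i\}}\cap M_s=M_{s\setminus\{a_i\}}$. Given $g_i\in L^\infty(\F_{M_{C\setminus\{a_i\}}})$, we may approximate them by functions measurable with respect to $\F_{M_{s\setminus\{a_i\}}\cup\by}$, for a finite tuple $\by$ outside $M_s$. Dissociation and Theorem~\ref{thm:indep} then show that $\E[\prod_ig_i\mid\F_{M_s}]$ is measurable with respect to $\bigvee_i\F_{M_{s\setminus\{a_i\}}}$. In other words,
\begin{equation}\label{eq:markov}
\F_{M_s}\text{ is conditionally independent of }\bigvee_{t\subseteq C,\ t\not\supseteq s}\F_{M_t}\ \text{ over }\ \bigvee_{t\subsetneq s}\F_{M_t}.
\end{equation}

Each $\F_{M_s}$ is countably generated modulo null sets, so it is generated by one real random variable $Z_s$. Let $p(s)$ be the $\cN^*$-type of the increasing enumeration of $s$. Choose $Z_s$ once for each value of $p(s)$, and define it for all other sets and orders by transport along the maps of Lemma~\ref{lem:hull}. Then the joint law of $(Z_t)_{t\subseteq s}$ depends only on $p(s)$. Moreover, the restriction of the random expansion to $s$ equals $\pi_{p(s)}(Z_s)$, for Borel maps $\pi_p$ that do not depend on the order.

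By the randomization lemma for probability kernels \cite[Lemma~3.22]{Kal02}, there are Borel maps $h_p$ such that, for an independent uniform $\zeta$, the variable $h_{p(s)}((Z_t)_{t\subsetneq s},\zeta)$ has the conditional law of $Z_s$ given $(Z_t)_{t\subsetneq s}$. Split each $\xi_t$ into two independent uniform variables $\eta_t$ and $\zeta_t$, and define recursively
\[
Z_s'=h_{p(s)}\bigl((Z_t')_{t\subsetneq s},\zeta_s\bigr).
\]
List the subsets of any finite $C$ in order of increasing size. Then \eqref{eq:markov} shows, one subset at a time, that $(Z_s')_{s\subseteq C}$ has the law of $(Z_s)_{s\subseteq C}$. So the structures $\pi_{p(s)}(Z_s')$ almost surely fit together into a random expansion $X$ with law $\mu$.

This holds for every linear order. It therefore holds for the random order in which $a<b$ when $\eta_{\{a\}}<\eta_{\{b\}}$, which is independent of the $\zeta_t$. With this order, $X|\ba$ is a Borel function of the $\cN^*$-type of $\ba$ and of $(\xi_t)_{t\subseteq\ba}$.
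\end{proof}

\subsection{Templates from measures}
The functions $f_r$ can be evaluated on any finite set, including sets whose actual type is not $r$. This is what produces tables.

\begin{proposition}\label{prop:nec}
Let $\cN$ be a de Finetti structure with a frame $\cN^*$. If $\cM$ admits a $G$-invariant measure, then $\cM$ has a template over $\cN^*$.
\end{proposition}
\begin{proof}
Let $\mu$ be a $G$-invariant measure concentrated on $G\cdot\Mbar$, and take $X$ and $f_r$ from Theorem~\ref{thm:AH}. For finite $C\subseteq\N$ and a context $r$ on $s\subseteq C$, put
\[
K(C)(r)=f_r\bigl((\xi_t)_{t\subseteq s}\bigr).
\]
Every context is the type of some subset of $\cN^*$, and the $\xi_t$ are independent and identically distributed. Hence, almost surely, this value is independent of the enumeration of $s$, is an $\cM$-type inducing $r^-$, and is compatible with restriction. So $K$ is an exchangeable assignment of tables, and $X(s)=K(s)(\tp_{\cN^*}(s))$.

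Let $\cT$ be the class of tables that occur with positive probability. There are countably many tables on each set, so $\cT$ is nonempty. It is closed under relabeling and restriction, and Lemma~\ref{lem:dF} gives (D).

For (E), take $\tau,C,s,r,q$ as in Definition~\ref{def:template}. After relabeling, $C\subseteq\N$ and $\tp_{\cN^*}(s)=r|s$. On the event $K(C)=\tau$ we have $X(s)=q|s$. For each $b$ realizing $q^-$ over $s$, let $E_b$ be the event $X(s\cup\{b\})=q$. Under $\mu$, these events have a common conditional probability $\theta$ given $\F_s$. Since $X\in G\cdot\Mbar$, some $E_b$ occurs whenever $X(s)=q|s$, and so $\theta>0$ almost surely on that event. Apply Lemma~\ref{lem:LLN} along the infinitely many $b\notin C$ that realize $r$ over $s$. Almost surely on $X(s)=q|s$, the event $E_b$ occurs for one of them. So for some such $b$, with positive probability, $K(C)=\tau$ and $K(s\cup\{b\})(r)=q$. One of the countably many tables on $C\cup\{b\}$ with these two properties then lies in $\cT$.
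\end{proof}

Propositions~\ref{prop:exist} and~\ref{prop:nec} prove Theorem~\ref{thm:amenable}. Its case $\cN^*=\cN$, together with Proposition~\ref{prop:comb}, proves Theorem~\ref{thm:main}.

\section{Expansions admitting invariant measures}\label{sec:examples}

\subsection{Underlying structures}\label{sec:bases}
Let $\cN$ be the Fra\"iss\'e limit of a free amalgamation class in a finite relational language. It weakly eliminates imaginaries \cite{Con}. A type over $A$ has an invariant extension, in which no relation links the new point to a point outside $A$. So Theorem~\ref{thm:main} applies to the Henson graphs and digraphs, and to all free amalgamation hypergraphs.

The rational order, the generic tournament and the generic partial order are de Finetti structures \cite[\S2]{JJ}. To extend a type invariantly, place the new point as far left as possible, direct all undecided arcs away from it, or add only the comparabilities forced by transitivity, respectively.

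Any $\aleph_0$-categorical structure with an extremely amenable automorphism group has invariant extensions. Indeed, the open subgroups of such a group are extremely amenable, and the stabilizer of $A$ acts on the compact space of extensions of a given type over $A$. Thus Theorem~\ref{thm:amenable} applies to every de Finetti structure with an amenable group and an $\aleph_0$-categorical Ramsey expansion that has trivial definable closure.

\subsection{Trivial definable closure is not enough}
Consider finite sets with three graph relations $E,P,Q$, where $P\subseteq E$ and the ends of a $P$-edge have no common $Q$-neighbor. This class has free amalgamation. Its limit $\cM$ is therefore an expansion of the Rado graph $\cN=(\N,E)$ with trivial definable closure.

Suppose $\cM$ had a template. By (E), it contains a table on $\{x,y\}$ that makes $xy$ a $P$-edge in the context where $xy$ is an $E$-edge. In the context with no $E$-edges there is no $P$-edge, so (E) allows us to add a point $z$ that is $Q$-adjacent to both $x$ and $y$ in that context. Now evaluate the new table in the context whose only $E$-edge is $xy$. The pairs $xz$ and $yz$ are unchanged, and we obtain a $P$-edge with a common $Q$-neighbor. Hence $\cM$ admits no $G$-invariant measure.

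\subsection{The hypotheses on $\cN$}\label{sec:hyp}

\subsubsection{Weak elimination of imaginaries}
Let $\cN$ be an equivalence relation with infinitely many classes, all infinite. It has trivial definable closure and invariant extensions. Let $\cM$ add a predicate $P$ that contains infinitely many classes and is disjoint from the infinitely many others. Tossing a coin for each class gives a $G$-invariant measure on $G\cdot\cM$.

There is only one context on a single point, so a table decides $P$ regardless of context. By (E), a template would contain a table with $P(x)$ and $\neg P(y)$. It could have no value in the context where $x$ and $y$ are equivalent. So (1) holds and (3) fails.

\subsubsection{Invariant extensions}
The obstruction in this example is the one observed in \cite{BJM} for parity hypergraphs. Let $\cM$ be the Rado graph, and let $\cN$ be its reduct to the set of triples spanning an odd number of edges. Then $\cN$ is ultrahomogeneous and $2$-transitive, and $G_a$ acts on the remaining points as the automorphism group of a Rado graph. It follows that $\langle G_A,G_B\rangle=G_{A\cap B}$ when $A\cap B\ne\emptyset$. If $A$ and $B$ are nonempty and disjoint, pick $a\in A$, and conjugate $G_A$ by an element of $G_{B\cup\{a\}}$ that moves $A\setminus\{a\}$ off $A$. This shows $G_a\le\langle G_A,G_B\rangle$, so $\langle G_A,G_B\rangle=G$ by primitivity. Hence each open subgroup contains $G_A$ for a least $A$, and preserves that $A$. So $\cN$ is a de Finetti structure.

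Choose a uniformly random set of vertices, and interchange edges and non-edges between it and its complement. The result is uniformly distributed on the graphs with reduct $\cN$, and almost surely satisfies the extension axioms of the Rado graph. So $\cM$ admits a $G$-invariant measure. However, there is only one context on a pair. A table on three points would therefore give the same graph in the odd and even contexts, and so there is no template over $\cN$.

The measure just described is a random framing for the frame $\cM$. Thus Theorem~\ref{thm:amenable} does characterize the expansions of this $\cN$ that admit $G$-invariant measures.

\subsubsection{The random framing}
Let $\cN$ be the cyclic order on $\Q/\Z$, a de Finetti structure \cite[\S2]{JJ}. Cutting it at an irrational point gives a frame $\cN^*\cong(\Q,<)$. Choose representatives $x_u$ of the classes $u\in\Q/\Z$ that are dense in $\mathbb R$, and let $\cM$ record the integers $\lfloor x_u-x_v\rfloor$. By back and forth, $\cM$ is ultrahomogeneous.

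For $\ell\colon C\to\Z$, consider the table that assigns to a linear order on $C$ the type of the points $\ell(u)+\theta_u$, where the $\theta_u\in(0,1)$ increase in that order. These tables form a template over $\cN^*$. For (D), repeat a value of $\ell$. For (E), choose $\ell(v)$ so that the new point lies in the required interval.

Suppose there were a $G$-invariant measure on $G\cdot\cM$. For each $u$, Lemma~\ref{lem:LLN} shows that the empirical distributions of $\lfloor x_b-x_u\rfloor$, along any fixed sequence of distinct points $b$, converge in probability to one random probability measure $\nu_u$ on $\Z$. For $v\ne u$, put $m=\lfloor x_v-x_u\rfloor$. The difference $\lfloor x_b-x_u\rfloor-\lfloor x_b-x_v\rfloor$ is $m$ on one of the two arcs between $u$ and $v$, and $m+1$ on the other. So $\nu_u$ is the translate of $\nu_v$ by both $m$ and $m+1$, which is impossible.

\subsection{Expansions that are not $\aleph_0$-categorical}
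One might hope that (4) characterizes all expansions. It does not.

\begin{proposition}
Some expansion of the Rado graph satisfies \textup{(1)} but not \textup{(4)}.
\end{proposition}
\begin{proof}
For an ordered pair $e=(x,y)$ of distinct vertices, let $\varepsilon(e)\in\Z/2$ indicate whether it is an edge. A \emph{labeling} of a graph consists of distinct branches $\beta_x\in2^\omega$ for its vertices, and bits $u_e(w)$ for all ordered pairs $e$ and nodes $w\in2^{<\omega}$.

Let $\gamma$ be an automorphism of the tree $2^{<\omega}$. Let $\chi_0,\chi_1$ be $\Z/2$-valued functions on triples $(w_1,w_2,w)$ of nodes of equal length, whose sum is $1$ exactly when $\gamma(w0)=\gamma(w)1$. These data transform labelings by
\[
\beta'_x=\gamma\beta_x,\qquad
u'_e(\gamma w)=u_e(w)+\chi_{\varepsilon(e)}(\beta_x|n,\beta_y|n,w),\quad\text{where }n=|w|.
\]
Such transformations form a group, and its orbits on the labelings of a finite graph are open. Indeed, suppose the branches are distinct at level $m$. Then distinct pairs $e$ have distinct $(\beta_x|n,\beta_y|n)$ for $n\ge m$. So we can change arbitrarily the branches beyond level $m$ and the bits at levels $\ge m$. In particular there are countably many orbits.

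Label the Rado graph uniformly at random, and expand it by relations naming the orbit of the labeling of each injective tuple. The law of this expansion is $G$-invariant. Given the labels on a finite set $s$, any one-point extension of their orbit has positive conditional probability, by openness, at each vertex with the right adjacencies to $s$. These events are conditionally independent, so almost surely all such extensions are realized. By back and forth, the expansion is almost surely isomorphic to one ultrahomogeneous structure $\cM$.

The length $\delta(x,x')$ of the common initial segment of $\beta_x$ and $\beta_{x'}$ depends only on the $\cM$-type. For $e=(x,y)$ and $e'=(x',y')$ with $\delta(x,x'),\delta(y,y')\ge n$, so does
\[
\iota(e,e',z)=u_e(\beta_z|n)+u_{e'}(\beta_z|n)+\bigl(\varepsilon(e)+\varepsilon(e')\bigr)\beta_z(n),
\]
where $\beta_z(n)$ is the digit following $\beta_z|n$. Whenever the terms are defined,
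\begin{align}
\iota(e,e',z)+\iota(e,e'',z)&=\iota(e',e'',z),\label{eq:i1}\\
\iota(e,e',z)+\iota(e,e',z')&=\varepsilon(e)+\varepsilon(e')\quad\text{if }\delta(z,z')=n.\label{eq:i2}
\end{align}

Suppose $H$ is as in (4). The proof of Proposition~\ref{prop:comb} gives each tuple a table that depends only on its $H$-orbit. Let $d(x,x')$ be the value of $\delta$ that the table gives in the non-edge context. Fix $e=(x,y)$, a vertex $z\notin e$, and $h\in H_{\{x,y\}}$ with $z'=hz\ne z$. Put $n=d(z,z')$. There are infinitely many disjoint pairs $e'=(x',y')$ with $d(x,x'),d(y,y')\ge n$, since $\cM$ has non-edges with $\delta\ge n$ at every vertex in infinite supply.

For a vertex $b\notin e$ and such a pair $e'$ avoiding $e$ and $b$, let $c(b)$ be the sum of the values of $\iota(e,e',b)$ in two contexts: the edgeless one, and the one whose only edge is $xy$. By \eqref{eq:i1}, disjoint choices $e',e''$ give the same sum, because the two contexts agree on $e'e''b$. So $c(b)$ does not depend on $e'$, and therefore $c(z)=c(hz)$. But \eqref{eq:i2} gives $c(z)+c(z')=1$, a contradiction.
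\end{proof}

\section{Applications and further observations}\label{sec:appl}

\subsection{Expansions of low arity}

\begin{corollary}
Let $\cN$ be a de Finetti structure with invariant extensions, and suppose $G$ is $k$-transitive. Every $G$-invariant random structure whose relations have arity at most $k$ is exchangeable. An expansion $(\cN,\cK)$ by such relations admits a $G$-invariant measure if and only if the canonical structure of $\cK$ is freely superposed with $\cN$.
\end{corollary}
\begin{proof}
For each $j\le k$ there is just one type of injective $j$-tuples. So the representation in Theorem~\ref{thm:AH} does not refer to $\cN$ on these tuples, and is exchangeable. The condition in the second assertion is then necessary by Lemma~\ref{lem:dF}, applied to the canonical structure. It is sufficient because it gives (4), with $H=\Aut(\cK)$.
\end{proof}

Braunfeld, Jahel and Marimon \cite{BJM} reach these conclusions for $k$-overlap closed ages, which include the free amalgamation classes of $3$-uniform hypergraphs with finitely many forbidden substructures. The corollary covers every free amalgamation class of $(k+1)$-uniform hypergraphs. It does not subsume their results for expansions of higher arity and slow growth.

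\subsection{Randomness at the vertices only}
The random-free form of the construction in \cite{AFP} also extends.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, suppose $\cM$ admits a $G$-invariant measure. Then it admits one for which the $\cM$-type of each tuple $\ba$ is a Borel function of $\tp_\cN(\ba)$ and of independent, identically distributed variables attached to the entries of $\ba$.
\end{corollary}
\begin{proof}
In \eqref{eq:X}, take $K$ to be sampled from a Borel structure as in Theorem~\ref{thm:AFP}.
\end{proof}

\subsection{Other groups}
Theorem~\ref{thm:indep} holds for every de Finetti structure, but we have not obtained a criterion for those that lack a frame with a random framing, such as the cyclic order. The counterexample over the cyclic order in \S\ref{sec:hyp} has infinitely many types of pairs. We do not know whether the random framing can be omitted from Theorem~\ref{thm:amenable} when $\cM$ is $\aleph_0$-categorical. Structures with nontrivial definable closure, such as vector spaces over finite fields, are outside the scope of our arguments.

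\end{document}
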